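\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Linear conditions for the custodial symmetry in models with any number of Higgs doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that an $N$-Higgs-doublet potential has the custodial $SO(4)$ symmetry if and only if an explicit linear system is solved by an invertible matrix. This decides the symmetry in $O(N^6)$ arithmetic operations, for every $N$ and all couplings. The same system decides whether a vacuum preserves any custodial symmetry, canonical or not, and its residual bounds the distance to the nearest symmetric potential with constants independent of $N$. By contrast, deciding whether a real basis exists is shown to be NP-hard.
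\end{abstract}
\tableofcontents

\section{Introduction}
In the standard model (SM), the parameter
\begin{equation}
\rho=\frac{m_W^2}{m_Z^2\cos^2\theta_W}
\end{equation}
stays close to one because the scalar sector has more symmetry than gauge invariance demands \cite{Sikivie}. Given the Higgs doublet $\Phi$, put $\tilde\Phi=i\sigma_2\Phi^*$. The potential is unchanged by
\begin{equation}\label{E:can}
(\tilde\Phi,\Phi)\to U_L\,(\tilde\Phi,\Phi)\,U_R^\dag,\qquad U_L\in SU(2)_L,\quad U_R\in SU(2)_R,
\end{equation}
and so is the kinetic term when the hypercharge coupling $g'$ is switched off. These transformations form the custodial group $SO(4)_C$. The vacuum preserves the diagonal subgroup $SO(3)_C$, under which the weak gauge bosons form a degenerate triplet. With several doublets the symmetry is no longer automatic, and when it is present, the choice of basis may conceal it.

\subsection{N-Higgs-doublet models}
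We write the potential of the $N$-Higgs-doublet model (NHDM) as
\begin{equation}\label{E:V}
V=\mu_{ij}\,\Phi_i^\dag\Phi_j+Z_{ij,kl}\,(\Phi_i^\dag\Phi_j)(\Phi_k^\dag\Phi_l),
\end{equation}
where $\mu=\mu^\dag$ and $Z_{ij,kl}=Z_{kl,ij}=Z_{ji,lk}^*$. With these conventions $V$ determines $\mu$ and $Z$ uniquely. Repeated indices are summed, except in formulas containing the diagonal entries $s_n$ introduced below. A basis transformation is $\Phi'=U\Phi$ with $U\in U(N)$, and it gives the potential $V'(\Phi')=V(\Phi)$.

A potential is \emph{manifestly $SO(4)_C$-symmetric} if it is invariant when \eqref{E:can} acts on all doublets at once. It is \emph{$SO(4)_C$-symmetric} if this holds in some basis. This is the canonical custodial symmetry. Let $\widehat A_m=\Phi_m^\dag\Phi_m$ (no sum), and let $\widehat B_{mn}$ and $\widehat C_{mn}$ be the real and imaginary parts of $\Phi_m^\dag\Phi_n$. Nishi \cite{Nishi} showed that the manifestly symmetric potentials are those built from $\widehat A$, $\widehat B$ and
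\begin{equation}\label{E:I4}
\widehat C_{ij}\widehat C_{kl}+\widehat C_{il}\widehat C_{jk}+\widehat C_{ik}\widehat C_{lj}.
\end{equation}
We call a potential \emph{$\widehat C$-free} if it contains only $\widehat A$ and $\widehat B$. For $N\le3$ this is the same as manifest symmetry, since \eqref{E:I4} then vanishes.

Basis-independent conditions for $SO(4)_C$ symmetry were found for $N=2$ in \cite{GMW,HO} and for $N=3$ in \cite{Nishi}. Solberg \cite{Solberg} characterized the existence of a $\widehat C$-free basis for all $N\geq3$, through the solvability of $\binom{N^2-1}{3}$ cubic equations for a rotation of the bilinears. The strongest result known to us is due to Plantey and Solberg \cite{PS}. It includes the terms \eqref{E:I4}, and requires $N(N-1)/2$ eigenvectors of the quartic coupling matrix to reproduce the eigenvalues and commutation relations of some manifestly symmetric potential. They turn this into algorithms for $N=3,4,5$, which resort to a numerical search when there are extra eigenvalue degeneracies. Non-canonical custodial symmetries, such as those in \cite{Pilaftsis,DP}, are left aside in both works.

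In this article we remove the restriction on $N$, the non-linear equations and the special treatment of degeneracies (theorem \ref{T:main}). We also decide whether a vacuum preserves a custodial symmetry of any kind (theorem \ref{T:vac}), and we extend the conditions to approximate symmetry (theorem \ref{T:approx}).

Several ingredients are known. The kinetic terms at $g'=0$ are invariant under $SU(2)_L\times Sp(N)$ \cite{OOS,Pilaftsis,DP}. Infinitesimal symmetries always obey linear equations; see \cite{SolbergLie} for an application to two doublets. Linear equations for a symmetric matrix, supplemented by a non-linear unitarity constraint, appear in appendix A of \cite{Solberg} for factorizable quartic terms. The algebra behind propositions \ref{P:triple}--\ref{P:unique} belongs to the theory of Jordan triple systems \cite{Loos}, although we give direct proofs. Our main observation is that hypercharge invariance gives the custodial generators of \emph{every} NHDM potential this structure, and that no non-linear equation then has to be solved.

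\section{Linear conditions for custodial symmetry in NHDM}
\subsection{The general NHDM potential}
The Lie algebra of the compact group $Sp(N)$ acts by
\begin{equation}
\delta\Phi=A\Phi+S\tilde\Phi,\qquad A^\dag=-A,\quad S^T=S,
\end{equation}
where $A$ and $S$ are complex $N\times N$ matrices. On the column $(\Phi,\tilde\Phi)^T$ this is the matrix
\begin{equation}
X(A,S)=\begin{pmatrix}A&S\\-S^*&A^*\end{pmatrix}.
\end{equation}
Since $S^*=S^\dag$, matrix multiplication gives
\begin{align}
[X(0,S),X(0,T)]&=X(TS^\dag-ST^\dag,0),\label{E:c1}\\
[X(A,0),X(0,R)]&=X(0,AR+RA^T).\label{E:c2}
\end{align}
Let $G\subset Sp(N)$ be the closed subgroup which leaves $V$ invariant, and let $\mathfrak g$ be its Lie algebra.

A basis transformation sends $S$ to $USU^T$. By the Takagi factorization \cite{HJ}, every symmetric $S$ of rank $r$ admits a unitary $U$ such that
\begin{equation}\label{E:Takagi}
USU^T=\diag(s_1,\ldots,s_N),\qquad s_1,\ldots,s_r>0,\quad s_{r+1}=\cdots=s_N=0.
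\end{equation}
We call any such basis a \emph{Takagi basis} of $S$.

Finally, let $I_r=\diag(1,\ldots,1,0,\ldots,0)$ have rank $r$. The matrices $X(0,I_r)$, $X(0,iI_r)$ and their commutator $X(2iI_r,0)$ generate a group $SU(2)_R^{(r)}$. It acts as the $SU(2)_R$ of \eqref{E:can} on the first $r$ doublets, and trivially on the others. Manifest $SO(4)_C$ symmetry is the case $r=N$.

\subsubsection{Quadratic and quartic terms}
For a symmetric matrix $S$, define
\begin{align}
P_{im}&=\mu_{ij}S_{jm}-\mu_{mj}S_{ji},\nonumber\\
F_{imkl}&=Z_{ij,kl}S_{jm}-Z_{mj,kl}S_{ji},\label{E:PFQ}\\
Q_{imkl}&=F_{imkl}+F_{kmil}.\nonumber
\end{align}
All three are linear in $S$ and transform as $U(N)$ tensors. Our linear system is
\begin{equation}\label{E:lin}
P_{im}=0,\qquad Q_{imkl}=0\qquad\text{for all }i,m,k,l.
\end{equation}
We denote its complex vector space of symmetric solutions by $\Sol$.

\begin{proposition}\label{P:lin}
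$X(A,S)\in\mathfrak g$ if and only if $X(A,0)\in\mathfrak g$ and $S\in\Sol$.
\end{proposition}
\begin{proof}
Write $\Phi_i^*=(x_i,y_i)^T$, so that $\Phi_i^\dag\tilde\Phi_m=x_iy_m-y_ix_m$. The variation of $V$ under $X(0,S)$ is
\begin{equation}
\delta_SV=D_SV+(D_SV)^*,
\end{equation}
where $D_S$ varies $\Phi$ and holds $\Phi^*$ fixed:
\begin{equation}\label{E:DK}
D_S(\Phi_i^\dag\Phi_j)=S_{jm}(x_iy_m-y_ix_m).
\end{equation}
Under $\Phi\to e^{i\theta}\Phi$, the polynomials $D_SV$ and $(D_SV)^*$ acquire the phases $e^{-2i\theta}$ and $e^{2i\theta}$, while the variation of $V$ under $X(A,0)$ is unchanged. The sum of the three therefore vanishes only if each of them does. From \eqref{E:DK} and $F_{imkl}=-F_{mikl}$,
\begin{align}
D_SV&=P_{im}x_iy_m+2F_{imkl}\,x_iy_m(x_kx_l^*+y_ky_l^*)\nonumber\\
&=P_{im}x_iy_m+Q_{imkl}\,(x_ix_ky_mx_l^*-y_iy_kx_my_l^*).\label{E:DV}
\end{align}
As $Q$ is symmetric in $i$ and $k$, this polynomial vanishes exactly when \eqref{E:lin} holds.
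\end{proof}

The next proposition shows that any solution can be replaced by a correctly normalized $SU(2)_R$ generator of the same rank.

\begin{proposition}\label{P:triple}
If $R,S,T\in\Sol$, then
\begin{equation}\label{E:triple}
TS^\dag R+RS^\dag T\in\Sol.
\end{equation}
If $S\in\Sol$ has rank $r$, then $V$ is $SU(2)_R^{(r)}$-invariant in every Takagi basis of $S$.
\end{proposition}
\begin{proof}
Apply \eqref{E:c1} to the pairs $(S,T)$ and $(S,iT)$. This shows that $X(A_1,0)$ and $X(A_2,0)$ lie in $\mathfrak g$, where
\[
A_1=TS^\dag-ST^\dag,\qquad A_2=i(TS^\dag+ST^\dag).
\]
By \eqref{E:c2}, $AR+RA^T\in\Sol$ for $A=A_1,A_2$. Since $\Sol$ is a complex vector space, the same holds for $A=(A_1-iA_2)/2=TS^\dag$. This is \eqref{E:triple}.

In a Takagi basis $S$ is real and diagonal. Taking $T=S$ and $R=S^{2k-1}$ in \eqref{E:triple} shows by induction that all odd powers of $S$ lie in $\Sol$. Choose a polynomial $p$ with $p(s_n^2)=1/s_n$ for $n\le r$. Then $I_r=S\,p(S^2)\in\Sol$. Hence $\mathfrak g$ contains $X(0,I_r)$, $X(0,iI_r)$ and their commutator.
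\end{proof}

It remains to find a solution of maximal rank.

\begin{proposition}\label{P:rank}
For $S\in\Sol$ the following are equivalent:
\begin{itemize}
\item[a)] $S$ has maximal rank in $\Sol$.
\item[b)] $u^TTw=0$ for all $T\in\Sol$ and all $u,w\in\ker S$.
\item[c)] The only $T\in\Sol$ with $TS^\dag=0$ is $T=0$.
\end{itemize}
If $T$ violates b), then $S+tT$ has larger rank than $S$ for some $t\in\{1,\ldots,N\}$.
\end{proposition}
\begin{proof}
All statements are basis-independent, so we use a Takagi basis of $S$. Let $r$ be the rank of $S$.

(a $\Rightarrow$ b): If $T$ violates b), then $T_{pq}\ne0$ for some $p,q>r$. The minor of $S+tT$ with rows $1,\ldots,r,p$ and columns $1,\ldots,r,q$ equals $t\,s_1\cdots s_rT_{pq}+O(t^2)$. It has degree at most $r+1$, and hence at most $r<N$ non-zero roots. This also proves the last statement.

(b $\Rightarrow$ c): If $TS^\dag=0$, the first $r$ columns of $T$ vanish, and by symmetry so do the first $r$ rows. The remaining block vanishes by b).

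(c $\Rightarrow$ a): For $T\in\Sol$, the linear map $L_T(R)=TS^\dag R+RS^\dag T$ preserves $\Sol$, by \eqref{E:triple}. Thus
\[
\psi(T)=e^{L_T}(S)=e^{TS^\dag}\,S\,e^{S^\dag T}
\]
maps $\Sol$ into itself, and all its values have rank $r$. Its derivative at $0$ is $T\mapsto TS^\dag S+SS^\dag T$. In terms of the Frobenius norm,
\[
\tr\big[T^\dag(TS^\dag S+SS^\dag T)\big]=\|TS^\dag\|^2+\|S^\dag T\|^2,
\]
so the derivative is invertible by c). By the inverse function theorem, the image of $\psi$ contains a non-empty open subset of $\Sol$. All minors of order $r+1$ vanish on this subset, and being polynomials they vanish on all of $\Sol$.
\end{proof}

This gives the following procedure.
\begin{enumerate}
\item Compute a basis $B_1,\ldots,B_d$ of the solutions of \eqref{E:lin}, and set $S=0$.
\item If $u^TB_\alpha w\neq0$ for some $\alpha$ and some $u,w\in\ker S$, replace $S$ by a matrix $S+tB_\alpha$ of larger rank, with $t\in\{1,\ldots,N\}$, and repeat this step. Otherwise return $S$.
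\end{enumerate}
Raising the rank step by step is a familiar idea in matrix completion \cite{Geelen}. Its success here depends on \eqref{E:triple}. In the span of $\diag(1,0)$ and $\sigma_1$, for example, the procedure could stop at rank one.

\subsubsection{A necessary condition for the custodial $SO(4)$ symmetry}
Fix a unit of mass, and give the symmetric matrices the inner product $\tr(S^\dag T)$. Define a Hermitian operator $H$ on this space by
\begin{equation}\label{E:H}
h(S)\equiv\tr\big(S^\dag H(S)\big)=2\sum_{i,m}|P_{im}|^2+8\sum_{i,m,k,l}|Q_{imkl}|^2.
\end{equation}
It is a positive semidefinite matrix of order $N(N+1)/2$, quadratic in the couplings, and its kernel is $\Sol$. A change of basis conjugates $H$ by a unitary operator, so the eigenvalues $h_1\le h_2\le\cdots$ are basis invariants. By propositions \ref{P:lin} and \ref{P:triple}, the single polynomial condition
\begin{equation}\label{E:det}
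\det H=0
\end{equation}
holds if and only if $V$ is $SU(2)_R^{(r)}$-invariant in some basis, for some $r\ge1$. In particular, it is necessary for $SO(4)_C$ symmetry.

To single out $r=N$, write $\det(t-H)=t^dq(t)$ with $q(0)\ne0$. Then $\Pi=q(H)/q(0)$ is the orthogonal projector onto $\Sol$. For an orthonormal basis of $\Sol$ its components are $\Pi_{ij,kl}=\sum_\alpha(B_\alpha)_{ij}(B_\alpha)_{kl}^*$. We define
\begin{equation}\label{E:J}
\mathcal J=\epsilon_{i_1\ldots i_N}\epsilon_{j_1\ldots j_N}\epsilon_{k_1\ldots k_N}\epsilon_{l_1\ldots l_N}\,
\Pi_{i_1j_1,k_1l_1}\cdots\Pi_{i_Nj_N,k_Nl_N}.
\end{equation}
A change of basis multiplies $\mathcal J$ by $|\det U|^4=1$, so it is also a basis invariant.

\subsubsection{Necessary and sufficient conditions for the custodial $SO(4)$ symmetry}
\begin{theorem}\label{T:main}
Let $V$ be any potential \eqref{E:V}, with any number of doublets. The following are equivalent:
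\begin{itemize}
\item[i)] $V$ is $SO(4)_C$-symmetric.
\item[ii)] The linear system \eqref{E:lin} has an invertible symmetric solution.
\item[iii)] $\mathcal J\neq0$.
\item[iv)] The procedure above returns an invertible matrix.
\end{itemize}
The symmetry is then manifest in every Takagi basis of every invertible solution. In all cases, the rank $r_{\max}$ of the returned matrix is the largest $r$ for which $V$ is $SU(2)_R^{(r)}$-invariant in some basis.

The procedure takes $O(N^6)$ arithmetic operations and tests for zero. If the couplings have rational real and imaginary parts, it runs exactly, in time polynomial in the length of the input.
\end{theorem}
\begin{proof}
If $V$ is $SU(2)_R^{(r)}$-invariant in some basis, then $I_r$ is a solution in that basis, and hence there is a solution of rank $r$ in every basis. The converse, and the statement about Takagi bases, is proposition \ref{P:triple}. By proposition \ref{P:rank} the procedure stops after at most $N$ replacements, at a solution of maximal rank. This proves the statement about $r_{\max}$ and the equivalence of i), ii) and iv).

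For iii), take an orthonormal basis of $\Sol$ and put
\[
c_{\alpha_1\ldots\alpha_N}=\epsilon_{i_1\ldots i_N}\epsilon_{j_1\ldots j_N}(B_{\alpha_1})_{i_1j_1}\cdots(B_{\alpha_N})_{i_Nj_N}.
\]
This tensor is totally symmetric, and $N!\det(z_\alpha B_\alpha)=c_{\alpha_1\ldots\alpha_N}z_{\alpha_1}\cdots z_{\alpha_N}$. Since $\mathcal J=\sum|c_{\alpha_1\ldots\alpha_N}|^2$, we have $\mathcal J=0$ exactly when the determinant vanishes on all of $\Sol$.

To count operations, use the entries $S_{ij}$, $i\le j$, as coordinates. There are $O(N^4)$ equations in \eqref{E:lin}, each involving $O(N)$ unknowns. The matrix of the form \eqref{E:H} can therefore be assembled in $O(N^6)$ operations, and Gaussian elimination finds its kernel in $O(N^6)$ more. One pass through step 2 restricts $O(N^2)$ matrices to $\ker S$ and computes at most $N$ ranks, at a cost of $O(N^5)$. There are at most $N+1$ passes. Finally, rational Gaussian elimination takes polynomial time \cite{Edmonds}, and $S$ is always a combination of the $B_\alpha$ with integer coefficients at most $N^2$. Hence all numbers have polynomial length.
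\end{proof}

The cost is of the same order as one standard diagonalization of the $(N^2-1)\times(N^2-1)$ quartic coupling matrix, which is where the methods of \cite{Solberg,PS} begin. Since $SO(4)_C$ symmetry implies that a real basis exists \cite{Nishi}, one might try to test for a real basis first. Appendix \ref{A:NP} shows that this problem is NP-hard in general.

Different solutions may lead to different manifest forms of the potential. We now show that these differ only trivially.

\begin{proposition}\label{P:unique}
If two manifestly $SO(4)_C$-symmetric potentials are related by a unitary basis transformation, they are also related by a real orthogonal one.
\end{proposition}
\begin{proof}
Let $V$ and $V'(\Phi')=V(U^\dag\Phi')$ be manifestly symmetric. The solution space $\Sol$ of $V$ then contains both $I$ and the symmetric unitary matrix $W=U^\dag U^*$. Taking $S=I$ in \eqref{E:triple} shows that $\Sol$ contains all polynomials in $W$. By the spectral theorem, $W=e^{2iB}$ for a Hermitian matrix $B$ which is a polynomial in $W$. Thus $B\in\Sol$, and $B$ is symmetric and real. For any real $B\in\Sol$, \eqref{E:c1} gives
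\begin{equation}\label{E:iB}
X(2iB,0)=[X(0,I),X(0,iB)]\in\mathfrak g,
\end{equation}
so $V(e^{iB}\Phi)=V(\Phi)$. The unitary matrix $O=Ue^{iB}$ satisfies $OO^T=UWU^T=I$, and is therefore real. Finally, $V'(\Phi')=V(e^{iB}O^T\Phi')=V(O^T\Phi')$.
\end{proof}

As a consequence, the cubic system in theorem 1 of \cite{Solberg} can be replaced by a linear check.

\begin{corollary}\label{C:free}
$V$ has a $\widehat C$-free basis if and only if the matrix $S$ returned by the procedure is invertible and satisfies $F_{imkl}=0$ for all indices.
\end{corollary}
\begin{proof}
By theorem \ref{T:main} we may assume that $S$ is invertible. We work in a Takagi basis, where $V$ is manifestly symmetric, $\mu=\mu^T$, and $F_{imkl}=Z_{im,kl}s_m-Z_{mi,kl}s_i$. Real orthogonal transformations preserve $\widehat C$-freeness. By proposition \ref{P:unique}, a $\widehat C$-free basis therefore exists if and only if the present basis is one, that is, if and only if $Z_{im,kl}=Z_{mi,kl}$.

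($\Rightarrow$): By \eqref{E:iB} with $B=S$, the potential is invariant under $e^{i\theta S}$ for all real $\theta$. If $Z_{im,kl}=Z_{mi,kl}\ne0$, this requires $\pm(s_i-s_m)+s_k-s_l=0$ for both signs, so $s_i=s_m$. Hence $F=0$.

($\Leftarrow$): We have $F_{imkl}-F_{imlk}^*=(s_i+s_m)(Z_{im,kl}-Z_{mi,kl})$, and $s_i+s_m>0$.
\end{proof}

\subsubsection{Spontaneous breaking and non-canonical custodial symmetries}
Consider a neutral vacuum $\langle\Phi_n\rangle=(0,v_n)^T$, with $v\neq0$. The argument for $\rho=1$ does not depend on how $SU(2)_R$ acts on the doublets. It only needs unbroken symmetries which rotate the three gauge bosons into each other. Let $G_v\subset SU(2)_L\times G$ be the stabilizer of the vacuum. We say that $(V,v)$ \emph{has a custodial symmetry} if the projection $G_v\to SU(2)_L$ is onto. No assumption is made here about the $SU(2)_R$ representation or its relation to hypercharge.

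\begin{theorem}\label{T:vac}
The following are equivalent:
\begin{itemize}
\item[i)] $(V,v)$ has a custodial symmetry.
\item[ii)] The linear system consisting of \eqref{E:lin} and
\begin{equation}\label{E:vac}
Sv^*=v
\end{equation}
has a symmetric solution.
\item[iii)] There is a basis where $V$ is $SU(2)_R^{(r_{\max})}$-invariant, $v$ is real, and $v_n=0$ for $n>r_{\max}$.
\end{itemize}
In particular, a basis with manifest $SO(4)_C$ symmetry and real $v$ exists if and only if $r_{\max}=N$ and ii) holds.
\end{theorem}
\begin{proof}
(i $\Rightarrow$ ii): A surjective homomorphism of compact Lie groups is surjective on the Lie algebras. So some $X(A,S)\in\mathfrak g$ cancels the action of the $SU(2)_L$ generator $-i\sigma_2$ on the vacuum. Since $\langle\tilde\Phi_n\rangle=(v_n^*,0)^T$, the upper components of this statement read $Sv^*-v=0$. Moreover, $S\in\Sol$ by proposition \ref{P:lin}.

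(ii $\Rightarrow$ iii): If $S$ does not have maximal rank, proposition \ref{P:rank} gives a non-zero $T\in\Sol$ with $TS^\dag=0$. The conjugate of \eqref{E:vac} is $S^\dag v=v^*$, so $Tv^*=0$ and $S+T$ also solves \eqref{E:vac}. In a Takagi basis of $S$ the two matrices occupy complementary diagonal blocks, so $S+T$ has larger rank. We may thus assume that $S$ has rank $r_{\max}$. Equation \eqref{E:vac} is basis-covariant, and in a Takagi basis it reads $s_nv_n^*=v_n$. Each non-zero $v_n$ therefore has $s_n=1$ and is real. Now apply proposition \ref{P:triple}.

(iii $\Rightarrow$ i): The vacuum value of $(\tilde\Phi_n,\Phi_n)$ is $v_n$ times the unit matrix for $n\le r_{\max}$, and zero otherwise. It is fixed by all transformations with $U_R=U_L$.
\end{proof}

Thus a custodial symmetry realized through higher $SU(2)_R$ multiplets is always accompanied by one with doublets and singlets only. Also, a vacuum of an $SO(4)_C$-symmetric potential which preserves some custodial symmetry always preserves a canonical one.

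The proofs of propositions \ref{P:triple}--\ref{P:unique}, of theorem \ref{T:vac}, and of the equivalence of i), ii) and iv) in theorem \ref{T:main} do not use the degree of $V$. They apply to any gauge-invariant polynomial potential, with \eqref{E:lin} replaced by the linear system $D_SV=0$.

\subsubsection{Approximate custodial symmetry}
Couplings are often known only numerically, and the symmetry is in any case approximate. We therefore ask whether an approximate solution of \eqref{E:lin} implies that a symmetric potential lies nearby.

Let $z$ denote the $4N$ components of the doublets $\Phi_n$ and $\tilde\Phi_n$. For polynomials in $z$ we use the Fischer norm, given in multi-index notation by
\begin{equation}\label{E:norm}
\Big\|\sum_\alpha c_\alpha z^\alpha\Big\|^2=\sum_\alpha\alpha!\,|c_\alpha|^2.
\end{equation}
In degree $p$ this is $p!$ times the squared norm of the symmetric coefficient tensor, so it is $Sp(N)$-invariant. The polynomials $D_SV$ and $(D_SV)^*$ share no monomials, and \eqref{E:DV} gives
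\begin{equation}\label{E:hnorm}
\|\delta_SV\|^2=2\|D_SV\|^2=h(S).
\end{equation}
This explains the coefficients in \eqref{E:H}. Let $\Delta$ be the distance from $V$ to the set of all $SO(4)_C$-symmetric potentials. It is attained, because $U(N)$ is compact. Let $s_{\min}(S)$ be the smallest singular value of $S$.

\begin{theorem}\label{T:approx}
For every $N$ and every potential \eqref{E:V},
\begin{equation}\label{E:approx}
\frac{\gamma}{12}\le\Delta^2\le\frac{\gamma}{3},\qquad
\gamma=\inf_S\frac{h(S)}{s_{\min}(S)^2},
\end{equation}
where the infimum is over invertible symmetric matrices. For any such $S$, let $\bar V$ be the average of $V$ over $SU(2)_R^{(N)}$ in a Takagi basis of $S$. Then $\bar V$ is an $SO(4)_C$-symmetric potential, and
\begin{equation}\label{E:round}
\|V-\bar V\|^2\le\frac{h(S)}{3\,s_{\min}(S)^2}.
\end{equation}
\end{theorem}
\begin{proof}
Scale $S$ so that $s_{\min}=1$, and go to a Takagi basis. The average $\bar V$ is real and invariant under $SU(2)_L\times SU(2)_R^{(N)}$, which contains the gauge group. It is therefore a manifestly symmetric potential.

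Each variable $z$ has a doublet label, an $SU(2)_L$ index, and an $SU(2)_R$ index which distinguishes $\Phi$ from $\tilde\Phi$. Take the coefficient tensor of $V$ in degree $p=2$ or $4$, and fix the first two indices in each of its $p$ slots. This splits the tensor into orthogonal pieces $u\in(\mathbb C^2)^{\otimes p}$. Hypercharge invariance says that $\sum_a\sigma_3^{(a)}u=0$, where $\sigma_3^{(a)}$ acts on slot $a$. Averaging replaces each $u$ by its spin-zero part $u_0$.

The generator $X(0,iS)$ acts on the pair $(\Phi_n,\tilde\Phi_n)$ as $is_n\sigma_1$. It therefore acts on $u$ as $i\sum_as_{n_a}\sigma_1^{(a)}$, where $n_a$ is the doublet label in slot $a$. By proposition \ref{P:spin} in appendix \ref{A:spin}, the result has squared norm at least $3\|u-u_0\|^2$. Summing over the pieces, and using \eqref{E:hnorm} and $h(iS)=h(S)$, we obtain \eqref{E:round}. The upper bound in \eqref{E:approx} follows.

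For the lower bound, choose a basis in which a nearest symmetric potential is manifestly symmetric. Averaging is the orthogonal projection onto such potentials, so $\Delta=\|V-\bar V\|$ in this basis. The equality in proposition \ref{P:spin} then gives
\begin{equation}\label{E:lower}
\gamma\le h(I)\le12\Delta^2.
\end{equation}
\end{proof}

So $\gamma$ determines $\Delta$ within a factor of two, whatever the number of doublets or the degeneracies of the couplings. We do not claim that the infimum is easy to compute in general. However, every trial matrix gives an upper bound, and \eqref{E:lower} gives the computable lower bound $\Delta^2\ge Nh_1/12$.

The two nearly meet when $h_1$ is well separated from $h_2$. Suppose $\kappa^2\equiv12\Delta^2/h_2<1$. In the basis of \eqref{E:lower}, write $I=S_1+R$, where $S_1$ is the projection onto the lowest eigenvector of $H$. Then $h_2\|R\|^2\le h(I)\le12\Delta^2$, so $s_{\min}(S_1)\ge1-\kappa$. Since also $h(S_1)\le Nh_1$,
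\begin{equation}
\frac{Nh_1}{12}\le\Delta^2\le\frac{Nh_1}{3(1-\kappa)^2}.
\end{equation}

\subsection{Examples}
\subsubsection{Potentials with a sign symmetry for each doublet}
The general potential invariant under all sign changes $\Phi_n\to-\Phi_n$ is
\begin{equation}
V=\sum_i m_i^2\widehat A_i+\sum_{i,j}a_{ij}\widehat A_i\widehat A_j
+\sum_{i<j}\Big[b_{ij}|\Phi_i^\dag\Phi_j|^2+\operatorname{Re}\big(c_{ij}(\Phi_i^\dag\Phi_j)^2\big)\Big].
\end{equation}
Put $b_{ji}=b_{ij}$ and $c_{ji}=c_{ij}^*$, and assume that the $m_i^2$ are distinct. Then $P=0$ forces $S=\diag(s_1,\ldots,s_N)$, here with complex entries. From \eqref{E:DK},
\[
D_SV=\sum_{i\ne j}(c_{ij}s_j-b_{ij}s_i)\,(\Phi_i^\dag\tilde\Phi_j)(\Phi_i^\dag\Phi_j).
\]
Different terms share no monomials, so \eqref{E:lin} reduces to $c_{ij}s_j=b_{ij}s_i$ for all $i\neq j$.

Join $i$ and $j$ by an edge when $(b_{ij},c_{ij})\ne(0,0)$. The two equations of an edge show that $s_i$ and $s_j$ vanish together. A connected component of this graph carries a non-zero solution exactly when
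\begin{equation}\label{E:cycle}
|c_{ij}|=|b_{ij}|\ \text{ on each edge},\qquad
\prod\frac{c_{ij}}{b_{ij}}=1\ \text{ around each oriented cycle}.
\end{equation}
Hence $r_{\max}$ is the number of doublets in such components, and $V$ is $SO(4)_C$-symmetric if and only if \eqref{E:cycle} holds on the whole graph. For $N=2$ this is the familiar relation $|\lambda_4|=|\lambda_5|$. For $N=3$ with all $b_{ij}=1$ and $c_{ij}=-1$, every two-doublet truncation is symmetric but the full potential is not.

\subsubsection{The necessary condition is not sufficient}
Let $N=p+q$ with $p,q\ge1$. Put $\Xi_n=\Phi_n$ for $n\le p$ and $\Xi_n=\tilde\Phi_n$ for $n>p$, and consider
\begin{equation}
V=-m^2\sum_n\widehat A_n+\lambda\sum_{i,j}|\Xi_i^\dag\Xi_j|^2,\qquad\lambda>0.
\end{equation}
This is of the form \eqref{E:V}, since $|\Phi_i^\dag\tilde\Phi_j|^2=\widehat A_i\widehat A_j-|\Phi_i^\dag\Phi_j|^2$. Its couplings are highly degenerate.

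The map $\Phi\to\Xi$ belongs to $Sp(N)$, so we may compute $\mathfrak g$ in the variables $\Xi$. There $Z_{ij,kl}=\lambda\delta_{il}\delta_{jk}$, and
\[
Q_{imkl}=\lambda(\delta_{il}S_{km}+\delta_{kl}S_{im}-2\delta_{ml}S_{ik}).
\]
The choices $i=k=l\ne m$ and $i=k\ne m=l$ force $S=0$. Thus $\mathfrak g$ consists of the transformations $\delta\Xi=A\Xi$ with $A^\dag=-A$. In the variables $\Phi$, the off-diagonal blocks of $A$ give
\begin{equation}
\Sol=\left\{\begin{pmatrix}0&B\\B^T&0\end{pmatrix}:B\in\mathbb C^{p\times q}\right\},\qquad r_{\max}=2\min(p,q).
\end{equation}
Condition \eqref{E:det} always holds, but $V$ is $SO(4)_C$-symmetric if and only if $p=q$.

For a vacuum $v=(u,w)$ with $u\in\mathbb C^p$ and $w\in\mathbb C^q$, equation \eqref{E:vac} reads $Bw^*=u$, $B^Tu^*=w$. This implies $|u|^2=u^\dag Bw^*=|w|^2$. Conversely, $B=uw^T/|u|^2$ is a solution when $|u|=|w|$. So the vacuum preserves a custodial symmetry exactly when $|u|=|w|$, and for $p\ne q$ this symmetry is non-canonical.

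\section{Summary}
We reduced the detection of custodial symmetry in the NHDM to the linear system \eqref{E:lin}. Theorem \ref{T:main} states that a potential is $SO(4)_C$-symmetric exactly when this system has an invertible solution, or equivalently when the invariant \eqref{E:J} is non-zero. The test takes $O(N^6)$ operations and has no exceptional cases, and a Takagi factorization then gives a basis where the symmetry is manifest. The manifest form is unique up to real orthogonal transformations, which led to corollary \ref{C:free} for the property studied in \cite{Solberg}. Theorem \ref{T:vac} showed that the further linear equation \eqref{E:vac} decides whether a vacuum preserves any custodial symmetry. Theorem \ref{T:approx} related approximate solutions to the distance from exact symmetry. Finally, we solved the conditions for two families of potentials with arbitrary $N$.

\appendix
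\section{An inequality for two and four spins}\label{A:spin}
\begin{proposition}\label{P:spin}
Let $p=2$ or $4$, and let $u\in(\mathbb C^2)^{\otimes p}$ satisfy $\sum_a\sigma_3^{(a)}u=0$. Write $u=u_0+u_1+u_2$, where $u_j$ has total spin $j$ and $u_2=0$ for $p=2$. Put $M=\sum_a\sigma_1^{(a)}$ and $M_s=\sum_as_a\sigma_1^{(a)}$, with all $s_a\ge1$. Then
\[
\|Mu\|^2=4\|u_1\|^2+12\|u_2\|^2,\qquad
\|M_su\|^2\ge3\|u_1\|^2+12\|u_2\|^2.
\]
\end{proposition}
\begin{proof}
In terms of the total spin, $M=2J_1$. The equality follows because $J_1$ preserves $j$, and $J_1^2$ has expectation value $j(j+1)/2$ in a state of spin $j$ with $J_3=0$.

The operator $\Sigma=\sigma_1^{\otimes p}=i^{-p}e^{i\pi J_1}$ commutes with $M_s$, and $\Sigma u_j=(-1)^{j+p/2}u_j$. Hence
\[
\|M_su\|^2=\|M_s(u_0+u_2)\|^2+\|M_su_1\|^2.
\]
We use the product basis of eigenvectors of $\sigma_1$, labelled by signs, in which $M$, $M_s$ and $\Sigma$ are diagonal.

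For $p=2$, the vector $u_1$ lies in the span of the two states with equal signs. There $M_s^2=(s_1+s_2)^2\ge4$, which proves the claim.

Let $p=4$. The vector $u_0+u_2$ involves states with an even number of minus signs. If all signs are equal, then $M_s^2\ge16=M^2$, and otherwise $M=0$. Thus
\[
\|M_s(u_0+u_2)\|^2\ge\|M(u_0+u_2)\|^2=12\|u_2\|^2.
\]
The vector $u_1$ involves states with exactly one minus sign or exactly one plus sign. The two sets are treated alike, so consider the first. Let $x_a$ be the amplitude of the state with the minus sign in slot $a$, on which $M_s$ has the eigenvalue $t_a=\sum_bs_b-2s_a$. Totally symmetric tensors have spin two and are orthogonal to $u_1$, so $\sum_ax_a=0$. The Cauchy--Schwarz inequality then gives $|x_a|^2\le\frac34|x|^2$ for each $a$.

Order the slots so that $t_4$ is the smallest eigenvalue. If $t_4\ge2$, then $\sum_at_a^2|x_a|^2\ge4|x|^2$. Otherwise write $t_4=2-y$ with $y>0$. For $a\le3$, the sum $t_a+t_4$ is twice the sum of two of the $s_b$, and so is at least $4$. Hence $t_a\ge2+y>|t_4|$, and
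\[
\sum_at_a^2|x_a|^2\ge\Big[\tfrac34(2-y)^2+\tfrac14(2+y)^2\Big]|x|^2=\big[3+(y-1)^2\big]|x|^2.
\]
Therefore $\|M_su_1\|^2\ge3\|u_1\|^2$.
\end{proof}

\section{Deciding whether a real basis exists is NP-hard}\label{A:NP}
A real basis is one where $\mu$ and $Z$ are real. Its existence is equivalent to a $CP$ symmetry of order two, for which an algorithm is given in \cite{PSCP}. We show that no such algorithm can run in polynomial time for all potentials, unless $\mathrm P=\mathrm{NP}$. We use a theorem of Lubiw \cite{Lubiw}: it is NP-complete to decide whether a graph has an automorphism of order two without fixed vertices.

\begin{proposition}
It is NP-hard to decide whether a potential \eqref{E:V} with couplings in $\mathbb Z[i]$ has a real basis, when $N$ is part of the input.
\end{proposition}
\begin{proof}
The couplings are real exactly when $V(\Phi^*)=V(\Phi)$. Every antiunitary operator $J$ on $\mathbb C^N$ with $J^2=1$ is complex conjugation in some orthonormal basis. So a real basis exists if and only if $V(J\Phi)=V(\Phi)$ for such a $J$.

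Take the five anticommuting Hermitian matrices
\[
\gamma_a=\sigma_a\otimes\sigma_2\quad(a=1,2,3),\qquad\gamma_4=I\otimes\sigma_1,\qquad\gamma_5=I\otimes\sigma_3,
\]
which generate all $4\times4$ matrices. They commute with the antiunitary operator $Cx=(i\sigma_2\otimes I)x^*$, and $C^2=-1$. By Schur's lemma, every antiunitary operator commuting with all $\gamma_a$ is a phase times $C$, and so also has square $-1$.

Given a simple graph with $n$ vertices and adjacency matrix $g_{uw}$, let $\mathbb C^N=\mathbb C^n\otimes\mathbb C^4$. Put $E_u=e_ue_u^T\otimes I$ and $\Gamma_{ua}=e_ue_u^T\otimes\gamma_a$ (no sum). With $K(X)=\Phi^\dag X\Phi$, define
\begin{equation}
V=\sum_{u,a}\Big[K(\Gamma_{ua})+(n+a)K(\Gamma_{ua})^2\Big]+\sum_{u,w}g_{uw}K(E_u)K(E_w).
\end{equation}
This potential is computable in polynomial time. We claim that it has a real basis if and only if the graph has an automorphism $\pi$ of order two without fixed vertices.

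($\Leftarrow$): Choose signs $\varepsilon_u$ with $\varepsilon_{\pi(u)}=-\varepsilon_u$, and set $J(e_u\otimes x)=\varepsilon_ue_{\pi(u)}\otimes Cx$. Then $J^2=1$. Conjugation by $J$ permutes the $E_u$ and the $\Gamma_{ua}$ according to $\pi$, so $V$ is invariant.

($\Rightarrow$): Give the Hermitian matrices the inner product $\frac14\tr(XY)$, in which the $E_u$ and $\Gamma_{ua}$ are orthonormal. The quartic couplings define a symmetric operator on this space. Invariance of $V$ means that the orthogonal map $\mathcal R(X)=J^{-1}XJ$ commutes with this operator and fixes $\mu$. The eigenvalues of $g$ have modulus less than $n$, so $\mathcal E_a=\operatorname{span}_u\Gamma_{ua}$ is the full eigenspace with eigenvalue $n+a$. Hence $\mathcal R$ preserves each $\mathcal E_a$, and fixes the component $\sum_u\Gamma_{ua}$ of $\mu$.

Conjugation respects products, and the squares of the elements of $\mathcal E_1$ span the same space as the $E_u$. So $\mathcal R$ permutes the minimal projectors of that space: $\mathcal R(E_u)=E_{\pi(u)}$. The quartic operator acts on this space as $g$, so $\pi$ is an automorphism of the graph, and $J^2=1$ gives $\pi^2=1$. If $\pi(u)=u$, then $J$ commutes with $E_u$ and with all $\Gamma_{ua}=E_u\sum_w\Gamma_{wa}$. Its restriction to the block $u$ then has square $-1$, a contradiction.
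\end{proof}

\end{document}
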